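# The sharp redundancy of joint universal lossy coding and identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raginsky showed that a Lipschitz $k$-parameter family of i.i.d. sources satisfying a Vapnik–Chervonenkis (VC) condition can be simultaneously compressed and identified. His codes have rate $R+O(\ln n/n)$ and distortion redundancy $O(\sqrt{\ln n/n})$. Using only his Lipschitz hypothesis, with no rate overhead and no encoder memory, we obtain redundancy
$$(k+\tfrac12)\,|D'(R)|\,\frac{\ln n}{n}+O(1/n)$$
for every source whose distortion-rate function $D$ has not reached its infimum at $R$. The constant $k+\frac12$ is optimal under his hypotheses. For regular families the constant is $(k+1)/2$, and we prove a converse that matches up to $O(1/n)$. The alphabets and the bounded distortion measure are arbitrary. The main tool is a codebook whose loss under source mismatch is quadratic in Hellinger distance.

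## 1. Setting and previous results

Let $\mathcal X,\mathcal Y$ be measurable spaces and let $\rho:\mathcal X\times\mathcal Y\to[0,1]$ be measurable. Any bounded distortion measure can be rescaled to this form. Put $\rho(x^n,y^n)=\sum_i\rho(x_i,y_i)$. Logarithms are natural, and $R>0$ is fixed.

A *source* is a probability measure $P$ on $\mathcal X$ generating i.i.d. letters. We write $Pf=\int f\,dP$. The distortion-rate function
$$D_P(r)=\inf\{E\rho(X,Y):X\sim P,\ I(X;Y)\le r\}$$
is convex and nonincreasing. The infimum is over test channels.

Call $P$ *nondegenerate* if $D_P(R)>\inf_rD_P(r)$. Section 3 shows that $D_P$ is then differentiable at $R$ with negative derivative. Put
$$\lambda_P=1/|D_P'(R)|.$$
When $\rho$ is a power of a bounded separable metric, every atomless source is nondegenerate (Section 8).

We use the variational distance $d_V$ and the Hellinger distance $h$, where $h^2(P,P')=\int(\sqrt p-\sqrt{p'})^2$. They satisfy $h^2/2\le d_V\le h$.

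A *code* of length $n$ sends a message $S$ from a finite set $\mathcal S$. From $S$ alone, the decoder outputs a word $y(S)\in\mathcal Y^n$ and an estimated source $\hat P=\hat P(S)$. The code has *rate $R$* if $|\mathcal S|\le e^{nR}$. It is *memoryless* if $S$ is a function of the current block $X^n$. Its redundancy is
$$\delta_n(P)=n^{-1}E\rho(X^n,y(S))-D_P(R).$$
In our lower bounds $S$ may have any joint distribution with $X^n$, so encoder memory and randomization are allowed. For a family $\{P_\theta\}$ we write $\delta_n(\theta)$ and $\lambda_\theta$.

### Previous results

Raginsky [1, Theorem 1] considers densities $p_\theta$ on $\mathbb R^d$ for which optimal block codes exist. He assumes:

1. The parameter set $\Theta\subset\mathbb R^k$ is bounded.
2. The map $\theta\mapsto P_\theta$ is uniformly locally Lipschitz in $d_V$.
3. The Yatracos sets $\{p_\theta>p_{\theta'}\}$ form a VC class.

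With memory $n$ and rate $R+O(\ln n/n)$, he obtains redundancy and almost sure identification error both $O(\sqrt{\ln n/n})$. The journal version [2] has the same orders. To my knowledge these are the best previous bounds for the joint problem.

For coding without identification, the following results are known.

- **Known source.** Zhang, Yang and Wei [3] found the redundancy $(1+o(1))\ln n/(2\lambda_Pn)$ for finite alphabets under regularity conditions. Yang and Zhang [4] extended the upper bound to abstract alphabets.
- **Unknown source, finite alphabets.** Yang and Zhang [5] found the redundancy $(|\mathcal Y|+o(1))\ln n/(2\lambda_Pn)$ for most sources. They assume regularity conditions, which imply $|\mathcal Y|\le|\mathcal X|$.
- **Unknown source, continuous alphabets.** Linder, Lugosi and Zeger [6] obtained $O(\sqrt{\ln n/n})$ for bounded real sources under squared error. Chou, Effros and Gray [7] obtained a cost of $(k/2)\ln n/n$ in rate relative to the best $n$-block code. They assume smoothness of the optimal codes themselves.
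- **Other criteria.** Fan [8] and Tan [9] recently determined logarithmic terms for a known source. They treat variable-length coding and finite-alphabet excess-distortion probability, respectively.

## 2. New results

**Theorem A (achievability).** Let $\Theta\subset\mathbb R^k$ be nonempty and possibly unbounded. Suppose that for some $\alpha\in(0,1]$ and $\beta,r_0>0$,
$$h(P_\theta,P_{\theta'})\le\beta\|\theta-\theta'\|^\alpha\qquad\text{whenever }\|\theta-\theta'\|<r_0.$$
Put $\kappa=\frac{k}{2\alpha}+\frac12$. There are a constant $A$ and, for all large $n$, memoryless rate-$R$ codes with $\hat P$ in the family such that:

**(a)** For every nondegenerate $\theta$,
$$\delta_n(\theta)\le\frac{\kappa\ln n}{\lambda_\theta n}+O(1/n).$$

**(b)** For every $\theta$ with $\|\theta\|\le n$, degenerate or not, $\delta_n(\theta)\le A/\sqrt n$.

**(c)** For every $\theta$ with $\|\theta\|\le n$,
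$$\Pr\{d_V(\hat P,P_\theta)>A\sqrt{\ln n/n}\}\le2/n^2.$$
In particular, for every $\theta$ the error is at most $A\sqrt{\ln n/n}$ eventually almost surely.

If the Yatracos class is VC, there is also the following variant.

**(d)** For each $\varepsilon>0$ there are codes satisfying (b) and (c) for which every nondegenerate $\theta$ has
$$\delta_n(\theta)\le\Big(\frac\kappa{\lambda_\theta}+\varepsilon\Big)\frac{\ln n}n+O(1/n),\qquad E\,d_V^2(\hat P,P_\theta)=O(1/n).$$

Since $h^2\le2d_V$, Raginsky's hypothesis 2 alone gives $\alpha=\frac12$ and **$\kappa=k+\frac12$**.

Call a family *regular* if $\Theta\subset\mathbb R^k$ is bounded and Borel and, for some $c_1,c_2>0$,
$$c_1\|\theta-\theta'\|\le d_V(P_\theta,P_{\theta'})\le h(P_\theta,P_{\theta'})\le c_2\|\theta-\theta'\|.$$
This condition does not involve $\rho$.

**Theorem B (regular families).** A regular family has memoryless rate-$R$ codes such that every nondegenerate $\theta$ satisfies
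$$\delta_n(\theta)=\frac{k+1}{2}\,\frac{\ln n}{\lambda_\theta n}+O(1/n),\qquad E\,h^2(\hat P,P_\theta)=O(1/n).$$

**Theorem C (converse).** Let $\Theta\subset\mathbb R^k$ be Borel. Suppose that $\theta\mapsto P_\theta$ is $d_V$-continuous and that $d_V(P_\theta,P_{\theta'})\ge c_1\|\theta-\theta'\|$ with $c_1>0$. For any sequence of rate-$R$ codes, the following hold at Lebesgue-almost every nondegenerate $\theta$.

**(a)** If $E\,d_V(\hat P,P_\theta)=O(n^{-1/2})$, then for infinitely many $n$,
$$\delta_n(\theta)\ge\frac{k+1}{2}\,\frac{\ln n}{\lambda_\theta n}-O(1/n).$$

**(b)** If $\Pr\{d_V(\hat P,P_\theta)>n^{-1/2+a}\}\to0$ for every $a>0$, then
$$\limsup_n\frac{\lambda_\theta n\,\delta_n(\theta)}{\ln n}\ge\frac{k+1}2.$$

Theorems B and C form a lossy counterpart of Rissanen's theorem [10]. Inequality (15) below is a finite-length converse that also allows rate overhead.

**Theorem D (optimality of $k+\frac12$).** For each $k\ge1$ there are a family and a distortion measure satisfying all the hypotheses of [1, Theorem 1], with $\lambda_\theta\equiv\lambda$, such that
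$$\inf_{\text{rate-}R\text{ codes}}\ \sup_\theta\delta_n(\theta)=\frac{(k+\frac12)\ln n+O(\ln\ln n)}{\lambda n}.$$
Moreover, any sequence of rate-$R$ codes has $\limsup_n\lambda n\delta_n(\theta)/\ln n\ge k+\frac12$ for almost every $\theta$. No identification is required in this theorem.

### Standard tools

Besides Hoeffding's inequality, we use the following facts.

- **Variational inequality.** $\mu f\le\mathrm{KL}(\mu\|\nu)+\ln\nu(e^f)$ for bounded $f$.
- **Berry–Esseen.** Suppose independent summands are each within $b$ of their means and have total variance $\sigma^2>0$. Then the probability that their sum lies in a given interval is within $2b/\sigma$ of the corresponding Gaussian probability.
- **Bounded differences.** A function of $n$ independent variables that changes by at most $1$ when one variable changes has variance at most $n/4$.
- **Feige's inequality [11].** If $Z_i$ are independent and nonnegative with $EZ_i\le1$, then $\Pr\{\sum Z_i<\sum EZ_i+1\}\ge1/13$.

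For a finite codebook $\mathcal C\subset\mathcal Y^n$, put $\rho(x^n,\mathcal C)=\min_{y\in\mathcal C}\rho(x^n,y)$ and $D_P[\mathcal C]=n^{-1}E_P\rho(X^n,\mathcal C)$. Changing the law of one coordinate at a time gives
$$|D_P[\mathcal C]-D_{P'}[\mathcal C]|\le d_V(P,P').\tag{1}$$
The identity $p'-p=2\sqrt p(\sqrt{p'}-\sqrt p)+(\sqrt{p'}-\sqrt p)^2$ gives, for bounded $u$,
$$|P'u-Pu|\le2h(P,P')\sqrt{Pu^2}+h^2(P,P')\sup|u|.\tag{2}$$

## 3. Mismatch is quadratic in Hellinger distance

In Sections 3–5, $c$ and $C$ denote positive constants that depend only on $R$ and $\lambda$ and may change from line to line.

For probability measures $\mu$ on $\mathcal X$ and $Q$ on $\mathcal Y$, and for $s\ge0$, define
$$f_{Q,s}(x)=-\ln\int e^{-s\rho(x,y)}Q(dy),\qquad W_{Q,s}(dy|x)=e^{f_{Q,s}(x)-s\rho(x,y)}Q(dy),$$
$$\phi_{\mu,Q}(s)=\mu f_{Q,s},\qquad J_{\mu,Q}(s)=\phi_{\mu,Q}(s)-s\phi_{\mu,Q}'(s),\qquad v_{\mu,Q}=-\phi_{\mu,Q}''.$$
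We drop the subscripts when they are clear.

Under the channel $W_{Q,s}$ with input $\mu$:

- $\phi'(s)$ is the mean distortion;
- $v(s)\le\frac14$ is the mean conditional variance of the distortion;
- $J(s)$ is the mean of $\mathrm{KL}(W_{Q,s}(\cdot|X)\|Q)$.

Both $\phi(s)$ and $J(s)$ are $\mu$-integrals of functions with values in $[0,s]$. Also $J(0)=0$ and $J'(s)=sv(s)$. The third central moment of a $[0,1]$-valued variable is at most its variance in absolute value, so $|v'|\le v$.

The mutual information of $W_{Q,s}$ is at most $J(s)$. Hence
$$D_\mu(J_{\mu,Q}(s))\le\phi_{\mu,Q}'(s).\tag{3}$$

Call $Q$ *$\varepsilon$-matched to $\mu$* if
$$\phi_{\mu,Q}(s)\le R+s(D_\mu(R)+\varepsilon)\qquad\text{for all }s\ge0.$$
Such a $Q$ exists for every $\varepsilon>0$. Take the output law of a channel with information at most $R$ and distortion at most $D_\mu(R)+\varepsilon$. Then apply the variational inequality to $f_{Q,s}-s\rho$, with reference measure $\mu\times Q$.

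Let $P$ be nondegenerate. Every subgradient of $D_P$ at $R$ is negative. Fix one and call it $-1/\lambda$. Put $F=R+\lambda D_P(R)$ and $f_Q=f_{Q,\lambda}$. Then $r+\lambda D_P(r)\ge F$ for all $r\ge0$. By (3) and the existence of matched laws,
$$\inf_QPf_Q=F.\tag{4}$$
We have $f_{(Q+Q')/2}=\frac12(f_Q+f_{Q'})-\ln\cosh\frac{f_Q-f_{Q'}}2$ and $|f_Q-f_{Q'}|\le\lambda$. So (4) implies
$$c\,P(f_Q-f_{Q'})^2\le Pf_Q+Pf_{Q'}-2F.\tag{5}$$
This use of convexity is familiar from fast rates in learning theory [12].

**Lemma 1.** There are $c_0,v_0>0$, depending only on $R$ and $\lambda$, with the following property. If $|J_{\mu,Q}(\lambda)-R|\le c_0$ and $|r-R|\le c_0$, then some $s\in[\lambda/2,3\lambda/2]$ satisfies
$$J(s)=r,\qquad v(s)\ge v_0,\qquad\lambda\phi'(s)\le\phi(\lambda)-r+C(J(\lambda)-r)^2.$$

*Proof.* Put $v_0=R\lambda^{-2}e^{-2\lambda}$ and $c_0=\min(R/2,\lambda^2v_0/8)$. For $s\in[0,2\lambda]$, the bound $|v'|\le v$ gives
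$$R/2\le J(\lambda)=\int_0^\lambda tv(t)\,dt\le\tfrac12\lambda^2e^{2\lambda}v(s).$$
Thus $v\ge v_0$ on $[0,2\lambda]$, and $J'\ge\lambda v_0/2$ on $[\lambda/2,3\lambda/2]$. So $J(s)=r$ has a solution in the latter interval, with $|s-\lambda|\le C|J(\lambda)-r|$. Finally, Taylor's theorem gives
$$r+\lambda\phi'(s)=\phi(s)+(\lambda-s)\phi'(s)\le\phi(\lambda)+(s-\lambda)^2/8.\qquad\square$$

**Lemma 2.** Let $\eta>0$. If $\phi_{\mu,Q}(s)\le R+sa$ for all $s\ge0$ and $\phi_{\mu,Q}(\lambda)\ge R+\lambda a-\eta$, then $|J_{\mu,Q}(\lambda)-R|\le C\sqrt\eta$.

*Proof.* Since $0\le J(\lambda)\le\lambda$, we may assume $\eta\le\lambda^2$. The function $G(s)=R+sa-\phi(s)$ is nonnegative, with $G(\lambda)\le\eta$ and $G''\le\frac14$. Evaluating it at $\lambda\pm\sqrt\eta$ gives $|G'(\lambda)|\le\frac98\sqrt\eta$. Now use $J(\lambda)-R=\lambda G'(\lambda)-G(\lambda)$. $\square$

Apply Lemmas 2 and 1 and inequality (3) to a law $\varepsilon$-matched to $P$, and let $\varepsilon\to0$. For $|r-R|\le c_0$ this gives
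$$0\le r+\lambda D_P(r)-F\le C(r-R)^2.$$
So $D_P$ is differentiable at $R$, and $\lambda=\lambda_P$.

**Lemma 3 (quadratic mismatch).** Let $P$ be nondegenerate, let $P'$ be any source, and let $Q'$ be $\varepsilon$-matched to $P'$. Put $\eta=h^2(P,P')+\varepsilon$. Then
$$\phi_{P,Q'}(\lambda)\le F+C\eta,\qquad|J_{P,Q'}(\lambda)-R|\le C\sqrt\eta.$$

*Proof.* The left sides are bounded, so we may assume that $\eta$ is small in terms of $R$ and $\lambda$.

Let $Q$ be $\eta$-matched to $P$. By (4) and Lemma 2, $|J_{P,Q}(\lambda)-R|\le C\sqrt\eta$. Since $d_V(P,P')\le\sqrt\eta$, the same bound holds for $J_{P',Q}(\lambda)$. Lemma 1 with $\mu=P'$ and $r=R$, together with (3), gives $R+\lambda D_{P'}(R)\le P'f_Q+C\eta$. Therefore
$$P'f_{Q'}\le R+\lambda(D_{P'}(R)+\varepsilon)\le P'f_Q+C\eta.\tag{6}$$

Put $u=f_{Q'}-f_Q$. Then $|u|\le\lambda$. Also $P'u\le C\eta$ by (6), and $Pu\ge-\lambda\eta$ by (4). By (5) and (2),
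$$c\,Pu^2\le Pu+2\lambda\eta\le C\eta+2\sqrt{\eta\,Pu^2}.$$
Hence $Pu^2\le C\eta$. Now (2) gives $|Pu-P'u|\le C\eta$, so both $|Pu|$ and $|P'u|$ are at most $C\eta$.

The first assertion follows from $Pf_{Q'}=Pf_Q+Pu$. For the second, (6) and $P'u\ge-C\eta$ give
$$P'f_{Q'}\ge R+\lambda(D_{P'}(R)+\varepsilon)-C\eta.$$
Lemma 2 yields $|J_{P',Q'}(\lambda)-R|\le C\sqrt\eta$. Replacing $P'$ by $P$ changes $J(\lambda)$ by at most $\lambda\sqrt\eta$. $\square$

## 4. One codebook for a Hellinger ball

**Lemma 4.** For any sources $P,P'$ there is a source $\tilde P$ with
$$d_V(P,\tilde P)\le4h^2(P,P'),\qquad\mathrm{KL}(\tilde P\|P')\le9h^2(P,P').$$

*Proof.* Let $B=\{p>4p'\}$ and $\tilde p=p1_{B^c}+P(B)p'$. On $B$ we have $p\le4(\sqrt p-\sqrt{p'})^2$ and $p'\le(\sqrt p-\sqrt{p'})^2$. Thus $d_V(P,\tilde P)\le P(B)\le4h^2$.

On $B^c$ we have $(\sqrt p+\sqrt{p'})^2\le9p'$. Therefore
$$\mathrm{KL}(\tilde P\|P')\le\chi^2(\tilde P\|P')=\operatorname{Var}_{P'}\Big(\frac{p1_{B^c}}{p'}\Big)\le\int_{B^c}\frac{(p-p')^2}{p'}+P'(B)\le9h^2.\qquad\square$$

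**Proposition 5.** Fix a source $P'$ and integers $n,M\ge1$, and put $r=n^{-1}\ln(M/\sqrt n)$. There is a single codebook $\mathcal C$ with $|\mathcal C|\le M$ such that every nondegenerate source $P$ satisfies
$$D_P[\mathcal C]\le D_P(R)+\frac{R-r}{\lambda_P}+C\Big(h^2(P,P')+(R-r)^2+\frac1n\Big),$$
where $C=C(R,\lambda_P)$.

*Proof.* **Step 1: choice of the codebook.** Let $Q$ be $(1/n)$-matched to $P'$, and define
$$U(x^n)=M\,Q^n\{y:\rho(x^n,y)<\rho(x^n,\mathcal C)\}.$$
Draw the $M$ codewords independently from $Q^n$. For any real random variable $Z$, the function $z\mapsto\Pr\{Z<z\}$ evaluated at $Z$ is stochastically smaller than a uniform variable on $[0,1]$. Hence, for each $x^n$,
$$\Pr\{U(x^n)>u\}\le(1-u/M)_+^M\le e^{-u},$$
and so $Ee^{U(x^n)/2}\le2$. By Fubini's theorem we can fix $\mathcal C$ with
$$E_{P'}e^{U(X^n)/2}\le2.\tag{7}$$
This choice does not involve $P$.

Now fix a nondegenerate $P$, and put $\eta=h^2(P,P')+(R-r)^2+1/n$. We may assume that $\eta$ is small, since otherwise the claim holds by enlarging $C$. In particular, assume $|r-R|\le c_0$ and $nv_0\ge100$.

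**Step 2: a pointwise bound.** Let $\mu$ be the empirical law of $x^n$, and write $\phi=\phi_{\mu,Q}$ and $J=J_{\mu,Q}$. We claim that for every $x^n$,
$$\frac\lambda n\rho(x^n,\mathcal C)\le\phi(\lambda)-r+C\Big((J(\lambda)-R)^2+(R-r)^2+\frac{U(x^n)}n\Big).\tag{8}$$
If $|J(\lambda)-R|>c_0$, this holds for large $C$, because the left side is at most $\lambda$ and $r\le R+c_0$.

Otherwise take $s$ from Lemma 1, and put $\sigma^2=nv(s)\in[nv_0,n/4]$. We use the tilting estimate for distortion balls, as in [4]. Let $Y^n$ have law $\prod_iW_{Q,s}(\cdot|x_i)$. Then $Z=\rho(x^n,Y^n)-n\phi'(s)$ has mean $0$ and variance $\sigma^2$. The standard normal density exceeds $0.24$ on $[-1,1]$. So for $0\le u\le\sigma$, Berry–Esseen gives
$$\Pr\{u-10\le Z<u\}\ge0.4/\sigma.$$
Undoing the tilt and using $J(s)=r$,
$$Q^n\{y:\rho(x^n,y)<n\phi'(s)+u\}=e^{-nr}E[e^{sZ};Z<u]\ge\frac{c\,e^{-nr+su}}{\sqrt n}=\frac{c\,e^{su}}M.$$

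Put $\xi=\rho(x^n,\mathcal C)-n\phi'(s)$. If $\xi>0$, the last display gives
$$U(x^n)\ge c\,e^{s\min(\xi,\sigma)}\ge c\,\xi,$$
where the last step uses $\xi\le n\le\sigma^2/v_0$. Thus $\xi\le CU(x^n)$ in all cases, and (8) follows from Lemma 1.

**Step 3: averaging.** Take $\tilde P$ from Lemma 4. The variational inequality and (7) give
$$E_{\tilde P}U(X^n)\le2n\,\mathrm{KL}(\tilde P\|P')+2\ln2\le Cn\eta.$$
Lemma 3 and $d_V(P,\tilde P)\le4\eta$ give
$$\phi_{\tilde P,Q}(\lambda)\le F+C\eta,\qquad|J_{\tilde P,Q}(\lambda)-R|\le C\sqrt\eta.$$
Under $\tilde P^n$, the quantities $\phi(\lambda)$ and $J(\lambda)$ in (8) are averages of i.i.d. variables in $[0,\lambda]$, with means $\phi_{\tilde P,Q}(\lambda)$ and $J_{\tilde P,Q}(\lambda)$. In particular, $E(J(\lambda)-R)^2\le C\eta$.

Averaging (8) therefore gives $\lambda D_{\tilde P}[\mathcal C]\le F-r+C\eta$. By (1), replacing $\tilde P$ by $P$ changes the distortion by at most $4\eta$. $\square$

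The next lemma covers degenerate sources as well. The constant $C_R$ depends only on $R$.

**Lemma 6.** For every source $P$ and all $n,M\ge1$,
$$\inf_{|\mathcal C|\le M}D_P[\mathcal C]\le D_P(R)+\frac{(R-n^{-1}\ln M)_+}R+\frac{C_R}{\sqrt n}.$$

*Proof.* Put $r=\min(R,n^{-1}\ln M)-(R+12)/\sqrt n$. It suffices to prove the upper bound $D_P(R)+(R-r)/R+9/\sqrt n$. This is trivial if $r<0$. If $r\ge0$, convexity gives $D_P(r)\le D_P(R)+(R-r)/R$.

Take a channel with information at most $r$ and distortion at most $D_P(r)+n^{-1/2}$. Let $Q$ be its output law and $\iota$ its information density. Since $\Pr\{\iota<-t\}\le e^{-t}$, we have $E\iota_-\le1$, $E\iota_-^2\le2$ and $E\iota_+\le R+1$.

Put $a=nD_P(r)+5\sqrt n$. For $n$ independent uses of the channel, consider the event
$$\mathcal E=\Big\{\sum_i\iota(X_i,Y_i)\le\ln M,\quad\rho(X^n,Y^n)\le a\Big\}.$$
Apply Feige's inequality to the variables $\iota_+/(R+1)$. Apply Chebyshev's inequality to $\sum\iota_-$ with deviation $11\sqrt n$, and to $\sum\rho$ with deviation $4\sqrt n$. This gives
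$$\Pr(\mathcal E)\ge\tfrac1{13}-\tfrac2{121}-\tfrac1{64}>\tfrac1{25}.$$

Let $q(x^n)=\Pr(\mathcal E\mid X^n=x^n)$. By change of measure, $Q^n\{y:\rho(x^n,y)\le a\}\ge q(x^n)/M$ for almost every $x^n$. So $M$ random codewords cover $x^n$ within distortion $a$ with probability at least $1-e^{-q(x^n)}\ge q(x^n)/2$.

Some codebook therefore has $\Pr\{\rho(X^n,\mathcal C)\le a\}\ge1/50$. Since $\operatorname{Var}\rho(X^n,\mathcal C)\le n/4$, Chebyshev's inequality forces $E\rho(X^n,\mathcal C)\le a+4\sqrt n$. $\square$

## 5. A weighted converse for one source

The next proof uses Csiszár's dual function [13] and the change of measure of Kostina and Verdú [14]. The papers [8, 9] also combine this change of measure with anticoncentration. Here inequality (11) removes the need for any assumption on the optimal channel.

**Proposition 7.** Let $P$ be nondegenerate, and consider any code of length $n$. Suppose that $0<w(s)\le e^{-nR/2}$ for all $s\in\mathcal S$ and that $\sum_sw(s)\le1$. Then
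$$\lambda_Pn\,\delta_n(P)\ge nR+E\ln w(S)+\tfrac12\ln n-C.$$

*Proof.* **Step 1: the dual function.** Choose $Q_m$ with $Pf_{Q_m}\to F$. By (5), $f_{Q_m}$ converges in $L^2(P)$ to some $g:\mathcal X\to[0,\lambda]$. Put $\ell_y=g-\lambda\rho(\cdot,y)$.

Applying (4) to $(1-t)Q_m+t\delta_y$ and letting $m\to\infty$ gives $P\ln(1-t+te^{\ell_y})\le0$. Differentiating at $t=0$, we obtain
$$Pg=F,\qquad Pe^{\ell_y}\le1\quad\text{for every }y\in\mathcal Y.\tag{9}$$

**Step 2: a tail bound.** Fix $y^n$ and let $T=\sum_i\ell_{y_i}(X_i)$. We claim that
$$\Pr\{T\ge\tau\}\le Ce^{-\tau}/\sqrt n\qquad\text{for all }\tau\ge\tfrac12(nR-\ln n).\tag{10}$$
For $n$ bounded in terms of $R$, this follows from (9) and Markov's inequality. We may therefore assume $\tau\ge nR/4$.

Put $m_i=Pe^{\ell_{y_i}}\le1$. Under a new law $\Pr^*$, let the $X_i$ be independent with laws $e^{\ell_{y_i}}P/m_i$. Then
$$\Pr\{T\ge\tau\}\le E^*[e^{-T};T\ge\tau].$$
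Let $a_i$ and $\sigma_i^2$ be the mean and variance of $\ell_{y_i}(X_i)$ under $\Pr^*$, and put $b=e^{2\lambda}/2$. Since $|\ell_y|\le\lambda$,
$$1\le1/m_i=E^*e^{-\ell_{y_i}(X_i)}\le e^{-a_i}(1+b\sigma_i^2).$$
Writing $\sigma^2=\sum\sigma_i^2$, we conclude that
$$E^*T\le b\sigma^2.\tag{11}$$

If $b\sigma^2\ge nR/8$, Berry–Esseen bounds the $\Pr^*$-probability that $T$ lies in any unit interval by $C/\sqrt n$. Summing over the intervals $[\tau+j,\tau+j+1)$, $j\ge0$, proves (10).

If $b\sigma^2<nR/8$, then (11) and Chebyshev's inequality give $\Pr^*\{T\ge nR/4\}\le C/n$. This also proves (10).

**Step 3: summing over messages.** Let $T_s$ be the sum $T$ for the word $y(s)$, and put $Z=T_S+\ln w(S)+\frac12\ln n$. For $u\ge0$, (10) gives
$$\Pr\{Z\ge u\}\le\sum_s\Pr\{T_s\ge u-\ln w(s)-\tfrac12\ln n\}\le Ce^{-u}.$$
Thus $EZ\le C$. Finally,
$$ET_S=nF-\lambda E\rho(X^n,y(S))=nR-\lambda n\delta_n(P).\qquad\square$$

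Take $P'=P$ and $M=\lfloor e^{nR}\rfloor$ in Proposition 5, and $w\equiv e^{-nR}$ in Proposition 7. This gives the following.

**Corollary.** For every nondegenerate source on any alphabet,
$$\inf_{|\mathcal C|\le e^{nR}}D_P[\mathcal C]=D_P(R)+\frac{\ln n}{2\lambda_Pn}+O(1/n).$$

For bounded distortion, this matches the upper bound of [4] with a converse and sharpens its remainder.

## 6. The universal code

We combine three known devices: selection of the best subcode [7], minimum-distance estimation [15, 16], and description lengths for candidate sources [17].

**Proposition 8.** Let $nR\ge2$ and $\gamma>0$. For $1\le j\le N$, fix a source $P_j$, a number $L_j$ with $|L_j|\le nR/2$, and a measurable penalty $\pi_j:\mathcal X^n\to[0,n^2]$.

There are codebooks $\mathcal C_j$ with $|\mathcal C_j|\le e^{nR-L_j}$ and a memoryless code whose messages are the pairs $(j,y)$ with $y\in\mathcal C_j$. The pair $(j,y)$ is decoded as $P_j$ and $y$. Write $\hat\jmath$ for the transmitted index. Whenever a source $P$ and an index $j$ satisfy $h(P,P_j)\le\gamma$:

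(i) $\Pr\{d_V(P_{\hat\jmath},P)>2\sqrt{\ln(Nn)/n}+3\gamma\}\le2/n^2$.

(ii) $n\delta_n(P)\le2n\gamma+|L_j|/R+C_R\sqrt n+E\pi_j$.

(iii) If $P$ is nondegenerate, then with $C=C(R,\lambda_P)$,
$$n\delta_n(P)+E\pi_{\hat\jmath}\le\frac{L_j+\frac12\ln n}{\lambda_P}+E\pi_j+C\Big(1+n\gamma^2+\frac{L_j^2}n\Big).$$

*Proof.* Put $M_j=\lfloor e^{nR-L_j}/2\rfloor\ge e^{nR-L_j}/4$. Let $\mathcal C_j$ be the union of two codebooks of size at most $M_j$. The first is given by Proposition 5 with $P'=P_j$. The second has distortion within $1/n$ of the optimum for $P_j$.

Let $A_{il}=\{p_i>p_l\}$, with densities taken with respect to a common measure. Let $\mu$ be the empirical law of the block. Put
$$\Delta_j=\max_{i,l}|P_j(A_{il})-\mu(A_{il})|,\qquad t=\sqrt{\ln(Nn)/n}.$$
For all $i$ and $j$,
$$d_V(P_i,P_j)=P_i(A_{ij})-P_j(A_{ij})\le\Delta_i+\Delta_j.\tag{12}$$
Call $i$ *admissible* if $\Delta_i\le t+\gamma$. If no index qualifies, call every index admissible. The encoder minimizes $\rho(x^n,y)+\pi_i(x^n)$ over admissible $i$ and $y\in\mathcal C_i$, breaking ties in a fixed order.

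By Hoeffding's inequality, $\max_{i,l}|\mu(A_{il})-P(A_{il})|\le t$ except with probability $2N^2e^{-2nt^2}=2/n^2$. On this event $\Delta_j\le t+\gamma$, and (12) gives (i).

On the same event $j$ is available to the encoder. On its complement, the encoder's objective is at most $n+n^2$. Hence
$$n\delta_n(P)+E\pi_{\hat\jmath}\le n\big(D_P[\mathcal C_j]-D_P(R)\big)+E\pi_j+4.$$
Proposition 5 now gives (iii). By (1), the second part of $\mathcal C_j$ is within $2\gamma+1/n$ of the optimum for $P$ at size $M_j$. So Lemma 6 gives (ii). $\square$

### Proof of Theorem A

Partition $\mathbb R^k$ into grid cubes of side $\zeta=n^{-1/(2\alpha)}$. In each cube meeting $\Theta\cap\{\|\theta\|\le n\}$, choose a point $\theta_j\in\Theta$, and let $P_j=P_{\theta_j}$. The number $N$ of points is at most polynomial in $n$.

Put $\gamma=\beta k^{\alpha/2}n^{-1/2}$. For large $n$, each $\theta\in\Theta$ with $\|\theta\|\le n$ satisfies $h(P_\theta,P_j)\le\gamma$, where $j$ is the index of its cube.

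Set
$$L_j=k\ln(1/\zeta)+(k+1)\ln(1+\|\theta_j\|)+a_k.$$
Comparison with $\int_{\mathbb R^k}(1+\|z\|)^{-k-1}dz<\infty$ shows that $\sum_je^{-L_j}\le1$ for a suitable constant $a_k$. So the code of Proposition 8 has rate $R$.

Uniformly in $j$, we have $L_j=O(\ln n)$. For $\theta$ in any fixed bounded set, its index has $L_j=\frac k{2\alpha}\ln n+O(1)$. With all penalties zero, parts (iii), (ii) and (i) of Proposition 8 give (a), (b) and (c), respectively. The almost sure statement follows from the Borel–Cantelli lemma.

For (d), we use the VC bound $E\max_{i,l}|\mu(A_{il})-P_\theta(A_{il})|=O(n^{-1/2})$, whose constant depends only on the VC dimension [16, Chapters 3–4]. Together with bounded differences, it gives $E\,n\Delta_j^2\le K$ for the index $j$ of $\theta$. Here $K$ is independent of $\theta$ and $n$.

Take $\pi_i=(\varepsilon/K)\,n\Delta_i^2\ln n$. Then $E\pi_j\le\varepsilon\ln n$. Proposition 8 gives (b), (c) and the asserted redundancy bound. Since $\delta_n(\theta)\ge0$ by Shannon's converse, part (iii) also gives $E\,n\Delta_{\hat\jmath}^2=O(1)$. Now (12) yields $E\,d_V^2(\hat P,P_\theta)=O(1/n)$. $\square$

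### Proof of Theorem B

Choose a point $\theta_i\in\Theta$ in each grid cube of side $n^{-1/2}$ that meets $\Theta$. There are at most $Kn^{k/2}$ such points, for some constant $K$. Take $P_i=P_{\theta_i}$, $L_i=L=\ln(Kn^{k/2})$ and $\gamma=c_2\sqrt{k/n}$. The code of Proposition 8 then has rate $R$. For each $c>0$,
$$\sup_n\max_j\sum_ie^{-cn\|\theta_i-\theta_j\|^2}<\infty.\tag{13}$$

The penalties come from a tournament in the style of Birgé [18]. For each pair $i<l$, the winner is the index whose source gives $A_{il}$ a probability closer to $\mu(A_{il})$. Ties go to $i$. Put
$$\pi_l=\max\{n\|\theta_i-\theta_l\|^2:i\text{ beats }l\},\qquad\max\emptyset=0.$$
Since $\Theta$ is bounded, these penalties are at most $n^2$ for large $n$.

Fix a nondegenerate $\theta$, let $j$ be its index, and put $\lambda=\lambda_\theta$. Constants may now depend on the family. If $i$ beats $j$, then the set $A$ used for that pair satisfies
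$$|\mu(A)-P_\theta(A)|\ge c_1\|\theta_i-\theta_j\|/2-\gamma.$$
By Hoeffding's inequality this has probability at most $Ce^{-cn\|\theta_i-\theta_j\|^2}$. Summing over $i$ and using (13) gives $E\pi_j\le C$.

Put $V=n\|\theta_{\hat\jmath}-\theta_j\|^2$ and $\Lambda=(L+\frac12\ln n)/\lambda$. Of any two distinct indices one beats the other, so $V\le\pi_{\hat\jmath}+\pi_j$. Proposition 8(iii) gives
$$n\delta_n(\theta)+EV\le\Lambda+C.\tag{14}$$

Next, define weights on messages by
$$w(i,y)=c\,e^{L-nR}\exp\big(-\tfrac\lambda2n\|\theta_i-\theta_j\|^2\big).$$
By (13), they satisfy the hypotheses of Proposition 7 for a small constant $c$ and all large $n$. Hence
$$n\delta_n(\theta)\ge\Lambda-\tfrac12EV-C.$$
Comparison with (14) gives $EV=O(1)$ and $n\delta_n(\theta)=\Lambda+O(1)$. Finally, $h(\hat P,P_\theta)\le c_2\sqrt{V/n}+\gamma$. $\square$

## 7. Lower bounds

### Proof of Theorem C

We combine Proposition 7 with a volume argument in the spirit of [10]. Consider a code with at most $e^{nR+b}$ messages, where $b\ge0$. Let $\varepsilon\ge e^{-nR/(2k)}$ and $u\ge0$.

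For any source $P'$, the set $\{\theta:d_V(P',P_\theta)\le a\}$ has diameter at most $2a/c_1$, and hence volume $O(a^k)$. Integrating over level sets gives
$$\int_\Theta\Big(1+\frac{d_V(P',P_\theta)}\varepsilon\Big)^{-k-1}d\theta\le B\varepsilon^k,$$
where $B=B(k,c_1)$. Define
$$w_\theta(s)=e^{-nR-b-u}\,\varepsilon^{-k}\Big(1+\frac{d_V(\hat P(s),P_\theta)}\varepsilon\Big)^{-k-1}.$$
Then $w_\theta(s)\le e^{-nR/2}$ and $\int_\Theta\sum_sw_\theta(s)\,d\theta\le Be^{-u}$. So the set $\mathcal B_{n,u}=\{\theta:\sum_sw_\theta(s)>1\}$ has measure at most $Be^{-u}$.

For every nondegenerate $\theta\notin\mathcal B_{n,u}$, Proposition 7 gives
$$b+\lambda_\theta n\delta_n(\theta)\ge\frac12\ln n+k\ln\frac1\varepsilon-(k+1)E\ln\Big(1+\frac{d_V(\hat P,P_\theta)}\varepsilon\Big)-u-C(R,\lambda_\theta).\tag{15}$$

For a sequence of codes, Fatou's lemma shows that $\liminf_n\mathcal B_{n,u}$ has measure at most $Be^{-u}$. Thus almost every nondegenerate $\theta$ has an integer $u$ for which (15) holds for infinitely many $n$.

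Take $b=0$ and $\varepsilon=n^{-1/2}$. In case (a), the expectation in (15) is $O(1)$ by Jensen's inequality. In case (b), it is at most $\ln(1+n^a)+o(\ln n)$ for every $a>0$, so it is $o(\ln n)$. $\square$

### Proof of Theorem D

**The family.** Let $\Theta=[0,1]^k$, $\mathcal X=[0,2]^k\times[0,1]$ and $\mathcal Y=[0,1]^k\times[0,1]$. Under $P_\theta$, the letter is $X=(U,V)$, with $U$ uniform on $\theta+[0,1]^k$ and $V$ independent and uniform on $[0,1]$. Define
$$\rho((u,v),(t,z))=\tfrac12\,1\{u\notin t+[0,1]^k\}+\tfrac12(v-z)^2.$$
Put
$$q_\theta(t)=P_\theta\{U\notin t+[0,1]^k\}=d_V(P_t,P_\theta)=1-\prod_l(1-|t_l-\theta_l|).$$
Then $\|t-\theta\|_\infty\le q_\theta(t)\le k\|t-\theta\|_\infty$, so the family is bi-Lipschitz in $d_V$.

The other hypotheses of [1] also hold. The sources have densities, and $\min_y\rho(x,y)=0$ for every $x$. The Yatracos sets are differences of two boxes, so they form a VC class. Optimal codebooks exist because $\mathcal Y$ is compact and, by dominated convergence, expected distortion is continuous in the codewords.

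Taking $t=\theta$ shows that $D_{P_\theta}$ is at most the distortion-rate function of $V$ under the distortion $(v-z)^2/2$. Data processing gives the reverse inequality. That function is positive by the Shannon lower bound, and it tends to zero. So all the sources are nondegenerate, with the same $\lambda$ and $F$.

**Upper bound.** Apply Theorem A(a) with $\alpha=\frac12$. Its proof is uniform in $\theta$ here, since $\Theta$ is bounded and $\lambda$ is constant.

**Lower bound.** We show that the reproduction itself identifies $\theta$. Let $g$ be the function in (9) for the source $V$, and put $a=1-e^{-\lambda/2}$. By independence, for every $y=(t,z)$,
$$E_\theta e^{g(V)-\lambda\rho(X,y)}\le1-aq_\theta(t)\le e^{-aq_\theta(t)}.$$
Consider any rate-$R$ code, and write its reproduction letters as $(t_i(S),z_i(S))$. Multiplying over letters and summing over messages gives
$$E_\theta\exp\Big(\sum_ig(V_i)-\lambda\rho(X^n,y(S))+a\sum_iq_\theta(t_i(S))\Big)\le e^{nR}.$$
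Since $Eg(V)=F$, Jensen's inequality yields
$$a\,E_\theta\sum_iq_\theta(t_i(S))\le\lambda n\delta_n(\theta).$$

Equip the decoder with the estimate $\hat P=P_{\bar t}$, where $\bar t=n^{-1}\sum_it_i(S)$. Then
$$E\,d_V(\hat P,P_\theta)\le kE\|\bar t-\theta\|_\infty\le k\lambda\delta_n(\theta)/a.$$
Put $x=\lambda n\delta_n(\theta)\ge0$. For large $n$, apply (15) with $b=0$ and $\varepsilon=1/n$, followed by Jensen's inequality. Outside $\mathcal B_{n,u}$ this gives
$$x+(k+1)\ln(1+kx/a)\ge(k+\tfrac12)\ln n-u-C.$$
Therefore
$$x\ge(k+\tfrac12)\ln n-(k+1)\ln\ln n-u-O(1).$$
Choosing $u$ with $Be^{-u}<1$ proves the minimax lower bound. The Fatou argument above proves the almost-everywhere statement. $\square$

## 8. Examples and scope

**Exponential families.** The exponential families in [1] have compact $\Theta$ and a bounded, affinely independent sufficient statistic $T$. The log-partition function $\psi$ has Hessian between $cI$ and $CI$ on the convex hull of $\Theta$. Hence
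$$h^2=2-2e^{\psi((\theta+\theta')/2)-(\psi(\theta)+\psi(\theta'))/2}\le C\|\theta-\theta'\|^2$$
and
$$c\|\theta-\theta'\|\le\|\nabla\psi(\theta)-\nabla\psi(\theta')\|\le2\sup\|T\|\,d_V.$$
These families are therefore regular, and Theorems B and C apply.

**Mixtures.** Consider mixtures of $k+1$ linearly independent distributions with weight vector $\omega$. Equivalence of norms gives $d_V\ge c\|\omega-\omega'\|$, so Theorem C applies. Data processing gives $h\le\|\sqrt\omega-\sqrt{\omega'}\|$. Under the parametrization $\sqrt\omega=z/\|z\|$, with $z$ in the $k$-dimensional simplex, Theorem A applies with $\alpha=1$. The sharp constant is again $(k+1)/2$.

For the class of all sources on a finite alphabet, this constant is $|\mathcal X|/2$. It agrees with [5] when $|\mathcal Y|=|\mathcal X|$, without the regularity conditions there. When $|\mathcal Y|<|\mathcal X|$ and [5] applies, identification has a strictly positive cost at order $\ln n/n$.

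**Nonparametric classes.** Suppose a class has Hellinger $\gamma$-nets of size $N\le\exp(K\gamma^{-p})$, where $p>0$. Apply Proposition 8 with $\gamma=n^{-1/(2+p)}$, $L_j=\ln N$ and zero penalties. The identification radius is $O(n^{-1/(2+p)})$. The redundancy at every nondegenerate source is $O(n^{-2/(2+p)})$, the square of that radius.

**When nondegeneracy is automatic.** Let $\mathcal X=\mathcal Y$ be a separable metric space of diameter at most $1$, with its Borel sets. Let $\rho$ be a positive power of the metric, and let $P$ be atomless. Finite quantizers show that $\inf_rD_P(r)=0$.

The supremum of the $P$-masses of balls of radius $a$ tends to zero with $a$. Otherwise, some point would lie in infinitely many balls with radii tending to zero and masses bounded below, and that point would be an atom. Thus $m(s)=\sup_yPe^{-s\rho(\cdot,y)}\to0$ as $s\to\infty$. The variational inequality gives $D_P(R)\ge(-\ln m(s)-R)/s$, which is positive for large $s$.

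**Nondegeneracy cannot be dropped from Theorem A(a).** Take a Bernoulli$(p)$ source with $0<p<\frac12$, Hamming distortion, and $R=H(p)$. Then $D_P(R)=0$. By the central limit theorem, the strings of probability at most $e^{-nR-\sqrt n}$ have total probability bounded away from zero.

A Hamming ball of radius $m=\lfloor\sqrt n/(2\ln(n+1))\rfloor$ contains at most $e^{\sqrt n/2}$ strings. So $e^{nR}$ such balls cover at most $e^{-\sqrt n/2}$ of that probability. Every rate-$R$ code therefore has $\delta_n\ge c/(\sqrt n\ln n)$ for large $n$.

The same example arises from a uniform source on $[0,1]$ when the distortion depends on $x$ only through $1\{x\le p\}$. Thus absolute continuity alone does not imply $D_P(R)>0$, contrary to a remark in [1]. The example also shows that the exponent $\frac12$ in Theorem A(b) is optimal.
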